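# Global convergence of the Coulomb discrepancy flow for arbitrary targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Łojasiewicz inequality for the Coulomb discrepancy on a closed Riemannian manifold. Its exponent is sharp, and its constant is independent of both the source and the target. Consequently, the Wasserstein gradient flow converges to every target probability measure from every initial measure of finite discrepancy. We obtain algebraic rates for targets that vanish or are singular, and a global Polyak–Łojasiewicz inequality for all targets bounded above and below. On $\mathbb R^d$, $d\ge3$, we prove that no mass escapes to infinity and that the flow converges to every bounded, compactly supported target.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge1$ and volume $1$, and let $P_s=e^{s\Delta}$. For $\mu,\nu\in\mathcal P(M)$, let $\varphi=\varphi_{\mu,\nu}$ be the mean-zero solution of $-\Delta\varphi=\mu-\nu$. The Coulomb discrepancy is
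$$E_\nu(\mu)=\tfrac12\int_M|\nabla\varphi|^2\in[0,\infty].$$
It is jointly weakly lower semicontinuous, strictly convex in $\mu$ on its domain, and does not increase when $P_s$ is applied to both measures. The quantity $\|\varphi_{\mu,\nu}\|_{L^1}$ is always finite and metrizes weak convergence.

The Wasserstein gradient flow of $E_\nu$ is
$$\partial_t\mu=\operatorname{div}(\mu\nabla\varphi).\tag{1}$$
For general measures we understand it, as in [AGS, BV], through the JKO scheme
$$\mu^k=\operatorname*{argmin}_\mu\Big\{E_\nu(\mu)+\frac1{2\tau}W_2^2(\mu,\mu^{k-1})\Big\},\qquad \mu^0=\mu_0.$$
A *minimizing movement* is a pointwise weak limit of the curves $t\mapsto\mu^{\lceil t/\tau\rceil}$ along a sequence $\tau\to0$. The metric slope is
$$|\partial E_\nu|(\mu)=\limsup_{\rho\to\mu}\frac{(E_\nu(\mu)-E_\nu(\rho))_+}{W_2(\mu,\rho)}.$$

### Previous results

Boufadène and Vialard [BV] proved exponential convergence on closed manifolds when $\mu_0$ and $\nu$ are Hölder continuous and strictly positive. They left open convergence for general measures, and confinement of mass in $\mathbb R^d$. The strongest subsequent results known to us are the following.

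* Chizat, Colombo, Colombo and Fernández-Real [CCCF] proved weak convergence, without a rate, for $\mu_0,\nu\in L^\infty(\mathbb T^d)$. They proved exponential convergence if in addition $\inf\nu>0$.
* Chodron de Courcel and Rosenzweig [CR] allow any initial measure, with $\nu\in L^\infty$. On $\mathbb T^d$ they prove exponential convergence if $\inf\nu>0$. They prove a global Polyak–Łojasiewicz (PL) inequality if $\sup\nu/\inf\nu<d/(d-1)$.
* In Euclidean dimension $d\geq2$, [CR] proves weak convergence for $d=2$, and exponential convergence for radial data under support and positivity assumptions.

All these convergence results require a bounded target. Their rates on compact spaces also require a positive lower bound on it.

### New results

Say that $\nu$ has *finite energy* if $\nu\in H^{-1}(M)$. For such $\nu$, put
$$\kappa_\nu(m)=\inf_{s>0}\big\{m\|P_s\nu\|_\infty+E_\nu(P_s\nu)\big\}.$$
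This function is concave and nondecreasing, grows at most linearly, and satisfies $\kappa_\nu(0+)=0$. Also $\kappa_{P_s\nu}\le\kappa_\nu$, and $\kappa_\nu(m)\le\beta m$ if $\nu\le\beta$.

**Theorem 1 (Łojasiewicz inequalities).** Let $\mu,\nu\in\mathcal P(M)$ satisfy $E_\nu(\mu)<\infty$, and put $D=|\partial E_\nu|^2(\mu)$. There is $C=C(M)$ such that:

* **(a)** $\|\varphi_{\mu,\nu}\|_{L^1}^3\le CD$.
* **(b)** If $\nu$ has finite energy, then $E_\nu(\mu)\le C\big(D^{2/3}+\kappa_\nu(D^{1/3})\big)$.
* **(c)** If $0<\alpha\le\nu\le\beta<\infty$, then $E_\nu(\mu)\le C(M,\alpha,\beta)\,D$.

If $\mu$ and $\nu$ are bounded densities, the same statements hold with $D=\int|\nabla\varphi|^2d\mu$.

In particular, $\nu$ is the only point of zero slope. In (c), the lower bound on $\nu$ cannot be dropped, and for $d\ge2$ the constant cannot be independent of $\beta$. Both facts follow from counterexamples in [CR].

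**Theorem 2 (global convergence).** Let $\nu\in\mathcal P(M)$ be arbitrary, and suppose $E_\nu(\mu_0)<\infty$. Minimizing movements from $\mu_0$ exist, and each has the following properties.

* **(a)** $W_2(\mu_t,\nu)\to0$, and $\int_0^\infty\|\varphi_{\mu_t,\nu}\|_{L^1}^3\,dt\le C(M)E_\nu(\mu_0)$.
* **(b)** If $\nu$ has finite energy, then $E_\nu(\mu_t)\to0$ uniformly in $\mu_0$. If $\nu(B(x,r))\le Lr^{d-2+2\gamma}$ for all $x$, all $r\le1$ and some $\gamma\in(0,1]$, then
$$E_\nu(\mu_t)\le C(M,L,\gamma)\big(t^{-2}+t^{-\gamma/(3-\gamma)}\big).$$
* **(c)** If $0<\alpha\le\nu\le\beta$, then $E_\nu(\mu_t)\le e^{-ct}E_\nu(\mu_0)$, with $c=c(M,\alpha,\beta)>0$.

Thus the energy is $O(t^{-1/2})$ for every bounded target, and $O(t^{-1/5})$ for the normalized area measure of a closed hypersurface.

**Theorem 3 (Euclidean space).** Let $d\ge3$, and let $\nu$ be a bounded, compactly supported probability density on $\mathbb R^d$. Let $\mu_t\in\mathcal P(\mathbb R^d)$ be a weak solution of (1), with the Newtonian potential, which is bounded on $[s,\infty)\times\mathbb R^d$ for each $s>0$. Then $\mu_t\to\nu$ narrowly and $E_\nu(\mu_t)\to0$.

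Such solutions exist for every initial probability measure [CR, Theorem 1.2].

Theorems 1 and 2 rest on an inequality in which the target does not appear. Write
$$F(u;\Omega)=\int_\Omega(-\Delta u)_+\,|\nabla u|^2.$$

**Theorem 4.** Every $\varphi\in C^\infty(M)$ has a majorant $w\ge\varphi$, $w\in H^1(M)$, such that
$$\|w-\varphi\|_{L^1}+\|\nabla w\|_{L^2}\le C(M)\,F(\varphi;M)^{1/3}.$$

### Sharpness and scope

The exponent $3$ in Theorem 1(a) cannot be lowered. Fix distinct smooth probability densities $a,b$. Let $c_m$ be a smooth probability density supported within distance $m$ of a critical point of $\varphi_{a,b}$, and take
$$\mu=ma+(1-m)c_m,\qquad \nu=mb+(1-m)c_m.$$
Then $\varphi=m\varphi_{a,b}$, whereas $|\partial E_\nu|^2(\mu)\le\int|\nabla\varphi|^2d\mu=O(m^3)$.

Exponential decay fails for general bounded targets. On $\mathbb T^d$, take $\mu_0=1$ and $\nu=2\cdot\mathbf 1_{\{0<x_1<1/2\}}$. On the other half of the torus the velocity points away from $\{x_1=3/4\}$, by symmetry. Hence $\mu_t=(1+t)^{-1}$ there, and $E_\nu(\mu_t)\ge c(1+t)^{-2}$.

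We do not claim that the time exponents in Theorem 2(b) are optimal. Our constants come from compactness and are not explicit.

### Borrowed ideas

Lemma 5 adapts the variational argument of Eiderman, Nazarov and Volberg for Riesz transforms [ENV]. An obstacle problem makes it applicable when $-\Delta u$ has an arbitrary negative part. The translation argument in Lemma 6 follows an idea of Imbert and Silvestre [IS]. The nondegeneracy argument in Lemma 9 is familiar from free boundary problems [CS]. The identification of limit points that opens Section 6 is in the spirit of [CCCF, CR].

## 2. Sequences along which $F$ tends to zero

Write $B_r(y)$ for Euclidean balls, $B_r=B_r(0)$, and $B(x,r)$ for geodesic balls in $M$.

Fix $r_0>0$ so small that, for $x\in M$ and $r\le r_0$, the map $y\mapsto\exp_x(ry)$ embeds $\overline B_{10}$. We also require that the pulled-back metric, multiplied by $r^{-2}$, changes Euclidean lengths by at most a factor $2$. The closure $\mathcal G$ of this family of metrics is compact in $C^\infty(\overline B_{10})$. Differential operators and integrations by parts refer to the metric under consideration. Sobolev norms are uniformly equivalent to Euclidean ones.

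We use two standard facts. The first is the stress identity: for $u\in H^2_{\rm loc}$ and a smooth compactly supported vector field $X$,
$$\int(Xu)(-\Delta u)=\int\Big(\langle\nabla_{\nabla u}X,\nabla u\rangle-\tfrac12(\operatorname{div}X)|\nabla u|^2\Big).\tag{2}$$

The second concerns the obstacle problem [KS]. Let $f$ be smooth on a closed ball $\overline B$, and let $p\in H^1(B)$ with $p\ge f$. Let $U$ minimize the Dirichlet energy among functions $U\ge f$ with $U-p\in H_0^1(B)$. Then $U\in W^{2,q}_{\rm loc}$ for all $q<\infty$, and
$$0\le-\Delta U\le(-\Delta f)_+\mathbf 1_{\{U=f\}},\qquad \nabla U=\nabla f\ \text{ on }\{U=f\}.\tag{3}$$

Throughout this section we assume
$$g_n\to g\text{ in }\mathcal G,\qquad u_n\in C^\infty(\overline B_{10}),\qquad F_n:=F_{g_n}(u_n;B_{10})\to0.\tag{4}$$
Define an upper limit that ignores errors which are small in $H^1$:
$$\bar u(x)=\inf\big\{k:\ u_n\le k+q_n\text{ on a fixed neighbourhood }V\text{ of }x,\text{ for some }q_n\to0\text{ in }H^1(V)\big\}.$$
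This function is upper semicontinuous. A partition of unity shows that, for $h$ continuous and $Z\subset B_{10}$ compact,
$$\bar u<h\text{ on }Z\quad\Longrightarrow\quad u_n\le h+q_n\text{ on }Z,\text{ for some }0\le q_n\to0\text{ in }H^1(B_{10}).\tag{5}$$

**Lemma 5.** Let $B_r(y)\subset B_{10}$ with $r\le1$. Suppose that $p_n\ge u_n$ on this ball and that, for constants $c$ and $a$,
$$\limsup_n\ r^{-d}\int_{B_r(y)}\big(|p_n-c|^2+r^2|\nabla p_n|^2\big)\le a^2.$$
Then $\bar u\le c+Ca$ on $B_{r/4}(y)$, where $C$ depends only on $\mathcal G$.

*Proof.* It suffices to treat $a>0$. After rescaling, we may assume $B_r(y)=B_1$, $c=0$ and $a=1$. The rescaled metrics have uniform $C^k$ bounds, and still $F_n\to0$. We often omit the index $n$.

Let $U$ solve the obstacle problem in $B_1$ with obstacle $u_n$ and boundary data $(p_n)_+$. Then $U\ge0$ and $\|U\|_{H^1}\le C$ for large $n$. By (3), the bounded function $\sigma_0=(-\Delta U)\mathbf 1_{B_{1/2}}\geq0$ satisfies
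$$\int\sigma_0\le C,\qquad\int|\nabla U|^2\sigma_0\le F_n.$$

*Step 1: a minimization problem.* Let $G$ be the Dirichlet Green operator of $B_1$, and put $\lambda=\sqrt{F_n}+1/n$. For $0\le\zeta\le\sigma_0$, set
$$\sigma=\sigma_0-\zeta,\qquad w=U-G\zeta,\qquad J(\zeta)=\int|\nabla w|^2\sigma+\lambda\int U\zeta.$$
For fixed $n$, weak-$*$ convergence of $\zeta$ implies $C^1$ convergence of $G\zeta$. Hence $J$ has a minimizer, which we now fix. Since $J(\zeta)\le J(0)\le F_n$ and $G\zeta\le U$,
$$\int|\nabla w|^2\sigma\le F_n,\qquad\int|\nabla G\zeta|^2\le\int U\zeta\le F_n/\lambda\to0.\tag{6}$$

Let $\psi\in H_0^1(B_1)$ solve $\Delta\psi=\operatorname{div}(\sigma\nabla w)$. It is continuous, because $\sigma\nabla w$ is bounded. By duality with the estimate $\|\nabla Gf\|_\infty\le C\|f\|_\infty$,
$$\|\psi\|_1\le C\|\sigma\nabla w\|_1\le C\sqrt{F_n}.$$
For measurable $0\le\theta\le1$, the derivative of $J(\zeta+s\theta\sigma)$ at $s=0$ is $-\int H\theta\sigma$, where
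$$H=|\nabla w|^2+2\psi-\lambda U.$$
By minimality, $\sigma=0$ almost everywhere on the open set $\{H>0\}\cap B_{1/2}$.

*Step 2: a gradient bound.* On that open set, $w$ and $\psi$ are harmonic and $-U$ is subharmonic. Bochner's formula gives $\Delta H\ge-\Lambda|\nabla w|^2$ there, with $\Lambda\ge0$ depending only on $\mathcal G$.

Put $Q=H_+$ and $z=-G(\Lambda|\nabla w|^2\mathbf 1_{B_{1/2}})$. The continuous function $Q+z$ is subharmonic where $H>0$. At every other point of $B_{1/2}$, the subharmonic function $z$ touches it from below. Hence $Q+z$ is subharmonic in $B_{1/2}$, and there
$$\Delta Q\ge-\Lambda|\nabla w|^2\ge-\Lambda(Q+e),\qquad e:=2|\psi|+\lambda U\to0\ \text{ in }L^1.$$

The functions $Q_n$ are bounded in $L^1$, and the $z_n$ are bounded in $W^{1,1}$. By compactness of subharmonic functions, $(Q_n)$ is precompact in $L^1_{\rm loc}(B_{1/2})$. Each limit $Q_\infty\ge0$ satisfies $\Delta Q_\infty\ge-\Lambda Q_\infty$ and $\|Q_\infty\|_1\le C$. The mean value inequality gives $Q_\infty\le C$ on $B_{1/4}$.

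Since $|\nabla w|^2\le Q+e$, it follows from (6) that
$$(|\nabla U_n|^2-C)_+\to0\quad\text{in }L^1(B_{1/4}).\tag{7}$$

*Step 3: conclusion.* By (7), every weak $H^1$ limit of $U_n$ is Lipschitz on $B_{1/4}$ and is bounded there by a uniform constant $C_1$. Thus the measure of $\{U_n>C_1+1\}\cap B_{1/4}$ tends to zero. Using (7) again, $q_n=(U_n-C_1-1)_+\to0$ in $H^1(B_{1/4})$. Finally, $u_n\le U_n\le C_1+1+q_n$. ∎

**Lemma 6.** On any open set where $\bar u<\infty$, we have $\Delta_g\bar u\ge0$ in the viscosity sense.

*Proof. Step 1.* Suppose that $h$ is smooth, that $\bar u-h$ has a finite strict local maximum at $x_0$, and that $\Delta_gh(x_0)<0$. We show that $\nabla h(x_0)=0$.

Assume otherwise, and normalize $h(x_0)=\bar u(x_0)$. Choose a ball $B$ centred at $x_0$ and a constant vector $\xi$ such that, for large $n$,
$$\bar u<h\text{ on }\overline B\setminus\{x_0\},\qquad\Delta_{g_n}h\le0\text{ on }B,\qquad\partial_\xi h\ge1\text{ on }B.$$
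Let $B'$ be the concentric ball of half the radius. Choose $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ on $B'$, and put $X=\eta\xi$.

For every sufficiently small $\delta>0$, (5) gives $q_n\to0$ in $H^1$ with
$$f_n:=u_n-h+\delta\le q_n+2\delta\mathbf 1_{B'}\quad\text{on }B.$$
Let $p_n$ solve the obstacle problem in $B$ with obstacle $f_n$ and boundary data $q_n$. The competitor $q_n+2\delta\eta$ shows that $p_n$ is bounded in $H^1$. Put $\sigma_n=-\Delta p_n$ and $m_n=\int_{B'}\sigma_n$. The $\sigma_n$ are bounded in $H^{-1}$. By (3), they vanish off the contact set and satisfy $0\le\sigma_n\le(-\Delta u_n)_+$.

Let $k_n$ be the harmonic extension of the boundary values of $q_n$, so that $k_n\to0$ in $H^1$. Then
$$\int|\nabla(p_n-k_n)|^2=\int(f_n-k_n)\sigma_n\le2\delta m_n+\int(q_n-k_n)\sigma_n=2\delta m_n+o(1).\tag{8}$$
On the contact set, $Xh=Xu_n-Xp_n$. By Cauchy–Schwarz, (2) and (8),
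$$m_n\le\int(Xh)\sigma_n\le C\Big(F_n\int\eta\sigma_n\Big)^{1/2}+C_X\int|\nabla p_n|^2\le2C_X\delta m_n+o(1).$$
The constant $C_X$ does not depend on $\delta$. Choosing $2C_X\delta<1$ gives $m_n\to0$, and then $p_n\to0$ in $H^1(B)$. But $u_n\le h-\delta+p_n$, so $\bar u(x_0)\le h(x_0)-\delta$. This is a contradiction.

*Step 2.* Suppose now that a smooth $h$ touches $\bar u$ from above at $x_0$, with $\Delta_gh(x_0)<0$. Replace $h$ by its quadratic Taylor polynomial plus a small multiple of $|x-x_0|^2$. We may then assume that the maximum is strict and that the Euclidean Hessian of $h$ is invertible. By Step 1, $x_0$ is the unique critical point of $h$.

For small $z$, the maximum of $\bar u-h(\cdot-z)$ over a fixed small closed ball about $x_0$ is attained at an interior point $x_z$. Step 1, applied to $h(\cdot-z)+|\cdot-x_z|^4$, gives $x_z=x_0+z$. Therefore
$$\bar u(x)\le\bar u(x_0+z)+C|x-x_0-z|^2$$
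for all $x$ near $x_0$ and all small $z$. This forces $\bar u$ to be constant near $x_0$. Then $h$ has a local minimum at $x_0$, contradicting $\Delta_gh(x_0)<0$. ∎

To identify $\bar u$ with the ordinary limit, we use the one-sided oscillation
$$A(u;y,r)=\inf\Big\{r^{-d}\int_{B_r(y)}(p-u)+r^{1-d/2}\|\nabla p\|_{L^2(B_r(y))}:\ p\in H^1(B_r(y)),\ p\ge u\Big\}.$$
It is positively homogeneous, unchanged by adding constants, and continuous in $y$ for smooth $u$. Passing to a smaller ball of comparable radius increases it by at most a constant factor. By Poincaré's inequality, it controls the mean oscillation of $u$ on the ball. Set
$$N(u)=\sum_{j\ge0}2^{j/4}\int_{B_9}A(u;y,2^{-j})\,dy.$$
Taking $p=u$ shows that
$$N(u)\le C\|\nabla u\|_{L^2(B_{10})}.\tag{9}$$

**Proposition 7.** Assume (4) and $N(u_n)\le N_0$, and suppose that the means of $u_n$ on $B_8$ are bounded. Along a subsequence, $u_n\to\bar u$ in $L^1_{\rm loc}(B_8)$, and $\bar u$ is $g$-subharmonic in $B_8$. Here $\bar u$ is defined using that subsequence. If the means vanish, then $\|\bar u\|_{L^1(B_8)}\le CN_0$.

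*Proof.* For $r=2^{-j}$, the control of mean oscillations gives
$$r^{-d}\iint_{x,x'\in B_8,\ |x-x'|<r}|u_n(x)-u_n(x')|\,dx\,dx'\le CN_0r^{1/4}.$$
For $r=1$, this bounds $u_n$ minus its mean by $CN_0$ in $L^1(B_8)$. For small $r$, it shows that $u_n$ is uniformly close to its mollification. So a subsequence converges in $L^1_{\rm loc}(B_8)$ to some $u$. By the definition of $\bar u$, we have $u\le\bar u$ at Lebesgue points.

For $y\in B_8$ and $r=2^{-j}$, we have $A(u_n;y,r/2)\le CA(u_n;y',r)$ for every $y'\in B_{r/2}(y)$. Thus $A(u_n;y,r/2)$ is bounded in $n$. Pass to a subsequence along which these numbers converge for all rational $y$ and all $j$.

Given $x\in B_8$ and $r=2^{-j}$, choose a rational $y\in B_8$ with $|x-y|<r/8$. Apply Lemma 5 to almost optimal majorants on $B_{r/2}(y)$, using Poincaré's inequality. This gives $\bar u(x)<\infty$ and
$$\bar u(x)\le\frac1{|B_{r/2}|}\int_{B_{r/2}(y)}u+C\liminf_nA(u_n;x,r).$$
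By Fatou's lemma, $\sum_j\liminf_nA(u_n;x,2^{-j})<\infty$ for almost every $x$. Letting $j\to\infty$ gives $\bar u\le u$ almost everywhere. Hence $\bar u=u$ almost everywhere, and $\bar u$ is subharmonic by Lemma 6. ∎

## 3. Proof of Theorem 4

**Lemma 8.** There is $C_0$ with the following property. For each $\theta=2^{-k}\le1/2$ there is $C_\theta$ such that, for all $g\in\mathcal G$ and all smooth $u$,
$$\int_{B_1}A(u;y,\theta)\,dy\le C_0\theta N(u)+C_\theta F_g(u;B_{10})^{1/3}.$$

*Proof.* The left side is at most $N(u)$. If the assertion fails for a given $C_0$ and $\theta$, homogeneity yields a sequence satisfying (4), with mean zero on $B_8$, such that
$$N(u_n)=1,\qquad\int_{B_1}A(u_n;y,\theta)\,dy\ge C_0\theta.$$
Apply Proposition 7. The limit $\bar u$ is subharmonic with bounded $L^1$ norm, so $\|\nabla\bar u\|_{L^1(B_2)}\le C$.

By (5), on $B_\theta(y)$ we may use majorants of the form $\max_{\overline B_\theta(y)}\bar u+\varepsilon+q_n$. Hence
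$$\limsup_nA(u_n;y,\theta)\le\theta^{-d}\int_{B_\theta(y)}\Big(\max_{\overline B_\theta(y)}\bar u-\bar u\Big)\le C\theta^{1-d}\int_{B_{2\theta}(y)}|\nabla\bar u|.$$
The last step uses the mean value inequality and Poincaré's inequality.

As in Proposition 7, $A(u_n;y,\theta)$ is bounded uniformly in $n$ and $y\in B_1$. Integrating in $y$ therefore gives $C_0\theta\le C_1\theta$, where $C_1$ depends only on $\mathcal G$. The choice $C_0=2C_1$ proves the lemma. ∎

Now let $\varphi\in C^\infty(M)$ and write $F=F(\varphi;M)$. Define $A(\varphi;x,r)$ in the same way using geodesic balls, and put
$$\omega(r)=\int_MA(\varphi;x,r)\,dx,\qquad S(\varphi)=\sup_{0<r\le2r_0}r^{-1/2}\omega(r),$$
$$A_M(\varphi)=\inf_{w\ge\varphi}\big(\|w-\varphi\|_1+\|\nabla w\|_2\big).$$
The last infimum is attained, by weak compactness in $H^1$. Also $S<\infty$, since $\omega(r)\le Cr\|\nabla\varphi\|_\infty$.

Apply Lemma 8 to $u(y)=\varphi(\exp_x(ry))$, with $r\le r_0$. In the rescaled metric,
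$$F(u;B_{10})=r^{4-d}F(\varphi;B(x,10r)).$$
Compare Euclidean and geodesic balls, integrate over $x\in M$, and use Jensen's inequality for the last term. This gives
$$\omega(\theta r/2)\le C\theta\sum_{j\ge0}2^{j/4}\omega(2^{1-j}r)+C_\theta r^{4/3}F^{1/3}\le C\theta r^{1/2}S+C_\theta r^{4/3}F^{1/3}.$$
Fix $\theta$ so small that $C\theta(\theta/2)^{-1/2}\le1/2$. At the remaining scales $s\in[\theta r_0/2,2r_0]$, we have $\omega(s)\le CA_M(\varphi)$. Absorbing $S/2$ yields
$$S(\varphi)\le C\big(F^{1/3}+A_M(\varphi)\big).\tag{10}$$

Suppose that Theorem 4 fails. Then there are mean-zero $\varphi_n$ with $A_M(\varphi_n)=1$ and $F(\varphi_n;M)\to0$. They are bounded in $L^1$ by Poincaré's inequality, and $S(\varphi_n)$ is bounded by (10).

Proposition 7 therefore applies in finitely many charts of scale $r_0$ covering $M$. A subsequence converges in $L^1(M)$ to a subharmonic function of mean zero. Since $M$ is closed and connected, this function is $0$. Thus $\bar u=0$ in each chart.

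By (5) and a partition of unity, for each $\varepsilon>0$ we have $\varphi_n\le\varepsilon+q_n$ on $M$, with $q_n\to0$ in $H^1(M)$. Hence $\limsup_n A_M(\varphi_n)\le\varepsilon$, a contradiction. ∎

## 4. Proof of Theorem 1

In Sections 4.1 and 4.2, $\mu$ and $\nu$ are smooth and $D=\int|\nabla\varphi|^2\mu$.

### 4.1. Parts (a) and (b)

Since $(-\Delta\varphi)_+\le\mu$, we have $F(\varphi;M)\le D$. Put $m=D^{1/3}$. Theorem 4 gives
$$\varphi=w-z,\qquad z\ge0,\qquad\|z\|_1+\|\nabla w\|_2\le Cm.$$
Poincaré's inequality gives $\|\varphi\|_1\le Cm$, which is (a).

For any $s>0$, using $\int z\mu\ge0$,
$$\begin{aligned}\|\nabla\varphi\|_2^2&=\int\langle\nabla w,\nabla\varphi\rangle+\int z(\nu-\mu)\\&\le Cm\|\nabla\varphi\|_2+\int zP_s\nu+\int z(\nu-P_s\nu)\\&\le Cm\|\nabla\varphi\|_2+Cm\|P_s\nu\|_\infty+\big(Cm+\|\nabla\varphi\|_2\big)\sqrt{2E_\nu(P_s\nu)}.\end{aligned}$$
Young's inequality and the infimum over $s$ give (b).

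### 4.2. Part (c)

**Lemma 9.** Suppose $0<\alpha\le\nu\le\beta$. There are $\delta,c>0$, depending only on $M,\alpha,\beta$, such that the following holds. If $r\le r_0$ and
$$\int_{B(x,r)}|\nabla\varphi|^2\ge\delta r^{d+2},\qquad\int_{B(x,10r)}|\nabla\varphi|^2\le\delta(10r)^{d+2},$$
then $\int_{B(x,10r)}|\nabla\varphi|^2\mu\ge cr^{d+2}$.

*Proof.* Fix $\delta\le1$, to be chosen below, and suppose that no $c$ works. Rescale a sequence of counterexamples by $u_n(y)=r_n^{-2}\varphi_n(\exp_{x_n}(r_ny))$, and subtract the means. Reading the densities in these coordinates, we have
$$-\Delta u_n=\mu_n-\nu_n,\qquad\int_{B_1}|\nabla u_n|^2\ge\delta,\qquad\int_{B_{10}}|\nabla u_n|^2\le C\delta,\qquad\int_{B_{10}}|\nabla u_n|^2\mu_n\to0.$$
Along a subsequence the metrics converge, $\nu_n\rightharpoonup^*\nu_\infty\ge\alpha$, and $u_n\to u$ weakly in $H^1$ and strongly in $L^2$. By (9) and Proposition 7, $u=\bar u$ is subharmonic in $B_8$. Thus $0\le\Delta u\le\beta$, and $u\in W^{2,q}_{\rm loc}(B_8)$ for all $q<\infty$. In particular $u$ is $C^1$.

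*Strong convergence.* Let $0\le\eta\in C_c^\infty(B_8)$ and $\varepsilon>0$. By (5), $u_n-u\le\varepsilon+q_n$ on $\operatorname{supp}\eta$, with $q_n\to0$ in $H^1$. The $\mu_n$ are nonnegative and bounded in $H^{-1}$, so
$$\int\eta|\nabla(u_n-u)|^2=\int\eta(u_n-u)\mu_n+o(1)\le\int\eta(\varepsilon+q_n)\mu_n+o(1)\le C_\eta\varepsilon+o(1).$$
Hence $u_n\to u$ strongly in $H^1_{\rm loc}(B_8)$. In particular, $\nabla u(y_0)\ne0$ for some $y_0\in B_1$.

*The limit equation.* We can now pass to the limit in (2). Since $\int(Xu_n)\mu_n\to0$ by Cauchy–Schwarz, we obtain $(\Delta u-\nu_\infty)\nabla u=0$. Therefore $\Delta u\ge\alpha$ almost everywhere on the open set $\{\nabla u\ne0\}$.

*Nondegeneracy.* Choose $b=b(\mathcal G,\alpha)>0$ so that $\Delta(b|y-y_0|^2)\le\alpha/2$ on $B_3$. Suppose that the maximum of $u-b|y-y_0|^2$ over $\overline B_1(y_0)$ is attained at an interior point $y_1$. Then $du(y_1)=2b(y_1-y_0)$. Since $du(y_0)\ne0$, this forces $y_1\ne y_0$, and so $du(y_1)\ne0$. The function is then strictly subharmonic near $y_1$, which is impossible.

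The maximum is therefore on the boundary, and $\operatorname{osc}_{B_2}u\ge b$. On the other hand, interior estimates give $\|\nabla u\|_{L^\infty(B_3)}\le C(1+\beta)$, while $\|u\|_{L^2(B_3)}\le C\sqrt\delta$. For $\delta=\delta(M,\alpha,\beta)$ small enough, these bounds imply $\operatorname{osc}_{B_2}u<b$, a contradiction. ∎

Suppose first that $2E_\nu(\mu)\le\delta r_0^{d+2}$. For each $x$ with $\nabla\varphi(x)\ne0$, let $r(x)$ be the largest $r>0$ such that $\int_{B(x,r)}|\nabla\varphi|^2\ge\delta r^{d+2}$. It exists, is at most $r_0$, and satisfies the hypotheses of Lemma 9.

Vitali's lemma gives disjoint balls $B(x_i,10r_i)$, with $r_i=r(x_i)$, such that the balls $B(x_i,50r_i)$ cover $\{\nabla\varphi\ne0\}$. By maximality of $r_i$ and Lemma 9,
$$2E_\nu(\mu)\le\sum_i\delta(50r_i)^{d+2}\le CD.$$

If instead $2E_\nu(\mu)>\delta r_0^{d+2}$, part (b) gives $E_\nu(\mu)\le C(D^{2/3}+\beta D^{1/3})$. This bounds $D$ below by a positive constant, and hence again gives $E_\nu(\mu)\le CD$.

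This proves (a)–(c) for smooth densities. They extend to bounded densities by applying $P_s$ to both measures, because $P_s\mu\to\mu$ in $L^1$ and $P_s\varphi\to\varphi$ in $C^1$.

### 4.3. General measures

**Lemma 10.** Let $\rho,\nu\in\mathcal P(M)$ and $\tau>0$. Let $\mu$ be the unique minimizer of $E_\nu+W_2^2(\cdot,\rho)/(2\tau)$. Then (a)–(c) hold with $D=W_2^2(\mu,\rho)/\tau^2$.

*Proof.* Let $L_\varepsilon\geq1$ be the supremum of the heat kernel at time $\varepsilon$. Put $\delta=\varepsilon/L_\varepsilon$, $\nu_\varepsilon=P_\varepsilon\nu$, and $\operatorname{Ent}(f)=\int f\log f\ge0$. Let $\mu_\varepsilon$ minimize
$$E_{\nu_\varepsilon}+\delta\operatorname{Ent}+\frac1{2\tau}W_2^2(\cdot,\rho).$$
The competitor $P_\varepsilon\mu$ shows that the minimum is at most $E_\nu(\mu)+W_2^2(\mu,\rho)/(2\tau)+o(1)$. By lower semicontinuity and uniqueness, $\mu_\varepsilon\to\mu$ weakly.

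Kantorovich duality writes $\frac12W_2^2(f,\rho)$ as the maximum of $\int\psi\,df+\int\psi^c\,d\rho$ over a compact convex set of Lipschitz functions $\psi$. This expression is concave in $\psi$. By the minimax theorem, there is a potential $\psi$, optimal for $(\mu_\varepsilon,\rho)$, such that $\mu_\varepsilon$ minimizes
$$f\mapsto E_{\nu_\varepsilon}(f)+\delta\operatorname{Ent}(f)+\tau^{-1}\int\psi f.$$

The potential $\varphi_\varepsilon=\varphi_{\mu_\varepsilon,\nu_\varepsilon}$ is bounded below, since the Green function is bounded below and $\nu_\varepsilon$ is smooth. Thus the probability density $\pi$ proportional to $\exp(-(\varphi_\varepsilon+\psi/\tau)/\delta)$ is bounded. Varying $\mu_\varepsilon$ towards $\pi$ and using convexity of the entropy gives
$$0\le\int(\varphi_\varepsilon+\psi/\tau)(\pi-\mu_\varepsilon)+\delta\big(\operatorname{Ent}(\pi)-\operatorname{Ent}(\mu_\varepsilon)\big)=-\delta\int\mu_\varepsilon\log\frac{\mu_\varepsilon}{\pi}.$$
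So $\mu_\varepsilon=\pi$. Consequently $\varphi_\varepsilon\in C^1\cap H^2$, and $\mu_\varepsilon$ is positive and Lipschitz.

We have $|\nabla\psi(x)|\le\operatorname{dist}(x,y)$ almost everywhere with respect to an optimal plan. Therefore
$$\begin{aligned}\frac{W_2^2(\mu_\varepsilon,\rho)}{\tau^2}&\ge\int|\nabla\varphi_\varepsilon+\delta\nabla\log\mu_\varepsilon|^2\mu_\varepsilon\\&\ge\int|\nabla\varphi_\varepsilon|^2\mu_\varepsilon+2\delta\int\mu_\varepsilon(\mu_\varepsilon-\nu_\varepsilon)\ \ge\ \int|\nabla\varphi_\varepsilon|^2\mu_\varepsilon-2\varepsilon.\end{aligned}$$
Apply the inequalities for bounded densities to $(\mu_\varepsilon,\nu_\varepsilon)$. Their left sides are lower semicontinuous, $\kappa_{\nu_\varepsilon}\le\kappa_\nu$, and $P_\varepsilon$ preserves the bounds $\alpha,\beta$. Letting $\varepsilon\to0$ proves the lemma. ∎

Finally, let $E_\nu(\mu)<\infty$, let $\mu_\tau$ be the JKO step from $\mu$, and put $w_\tau=W_2(\mu_\tau,\mu)$. Since
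$$\frac{w_\tau^2}{2\tau}\le E_\nu(\mu)-E_\nu(\mu_\tau),$$
we have $w_\tau\to0$ and $\limsup_{\tau\to0} w_\tau/\tau\le2|\partial E_\nu|(\mu)$. Lemma 10, lower semicontinuity and concavity of $\kappa_\nu$ complete the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Write $E_k=E_\nu(\mu^k)$ and $D_k=W_2^2(\mu^k,\mu^{k-1})/\tau^2$. Minimality gives
$$E_k+\tfrac\tau2D_k\le E_{k-1}.\tag{11}$$
Hence $\tau\sum_kD_k\le2E_0$. The usual Arzelà–Ascoli argument [AGS] shows that minimizing movements exist, and that each satisfies $W_2(\mu_s,\mu_t)\le\sqrt{2E_0|t-s|}$.

**(a)** Lemma 10 gives $\tau\sum_{k\ge1}\|\varphi_{\mu^k,\nu}\|_1^3\le CE_0$. Fatou's lemma gives the integral estimate.

The map $\mu\mapsto\|\varphi_{\mu,\nu}\|_1^3$ is continuous on the compact space $(\mathcal P(M),W_2)$. Thus $t\mapsto\|\varphi_{\mu_t,\nu}\|_1^3$ is uniformly continuous. Being integrable, it tends to zero. Hence $\mu_t\to\nu$ weakly, and so in $W_2$.

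**(b)** Let $\Psi$ be the inverse of the increasing homeomorphism $D\mapsto C(D^{2/3}+\kappa_\nu(D^{1/3}))$ of $[0,\infty)$. Lemma 10 gives $D_k\ge\Psi(E_k)$. By (11), for any $e>0$, at most $1+2e/(\tau\Psi(e))$ indices $k$ satisfy $e<E_k\le2e$.

Sum this over the finitely many dyadic ranges between $e$ and $E_0$, and let $\tau\to0$. By lower semicontinuity,
$$E_\nu(\mu_t)\le e\qquad\text{for all }t>T(e):=\sum_{j\ge0}\frac{2^{j+1}e}{\Psi(2^je)}.$$
The series converges because $\Psi(e)\ge ce^{3/2}$ for large $e$. It does not depend on $\mu_0$, which proves uniform convergence.

Under the growth condition on $\nu$, Gaussian heat kernel bounds give $\|P_s\nu\|_\infty\le Cs^{\gamma-1}$ for $s\le1$. Let $\lambda_i$ be the eigenvalues of $-\Delta$, and $\hat\nu_i$ the coefficients of $\nu$ in an orthonormal eigenbasis. Then
$$2E_\nu(P_s\nu)=\sum_{\lambda_i>0}\frac{(1-e^{-s\lambda_i})^2}{\lambda_i}|\hat\nu_i|^2\le\int_0^s\!\!\int_M P_t\nu\,d\nu\,dt\le Cs^\gamma.$$
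So $\nu$ has finite energy, and choosing $s=\min(m,1)$ gives $\kappa_\nu(m)\le C(m^\gamma+m)$. Therefore
$$\Psi(e)\ge c\min(e^{3/2},e^{3/\gamma}),\qquad T(e)\le C(e^{-1/2}+e^{1-3/\gamma}).$$
This gives the stated rate.

**(c)** Lemma 10 and (11) give $E_k\le(1+c\tau)^{-k}E_0$. Let $\tau\to0$. ∎

**Remarks.** The first JKO step always has finite discrepancy. So the proof of (a) also shows that, for fixed $\tau$, $\mu^k\to\nu$ for *every* pair $\mu_0,\nu\in\mathcal P(M)$.

The arguments for (b) and (c) also apply to any curve of bounded densities satisfying $\frac d{dt}E_\nu(\mu_t)=-\int|\nabla\varphi_t|^2d\mu_t$. They therefore cover the torus solutions of [CCCF], and those of [CR] at positive times.

## 6. Proof of Theorem 3

Let $\Gamma$ be the Newtonian kernel, so that $-\Delta\Gamma=\delta_0$, and put $K=-\nabla\Gamma=c_d\,x/|x|^d$. The velocity is $v_t=K*(\mu_t-\nu)$. After a time shift, $\mu$ is bounded on $[0,\infty)\times\mathbb R^d$, and its discrepancy is finite. We use the standard estimate
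$$\|K*f\|_\infty\le C\|f\|_1^{1/d}\|f\|_\infty^{1-1/d},\tag{12}$$
together with the usual properties of bounded solutions (see [CCCF, CR]):

* The field $v$ is bounded and uniformly log-Lipschitz in space, and $\mu_t=(X_t)_\#\mu_0$ for its flow $X_t$.
* Along almost every trajectory, $\frac d{dt}\mu=\mu(\nu-\mu)$.
* $\frac d{dt}E_\nu(\mu_t)=-D(t)$, where $D(t)=\int|v_t|^2\mu_t$.

We show that escaping mass would have to expand on the scale $t^{1/d}$. Rescaling would then produce a stationary profile, and no such profile exists.

**Step 1: limit points.** Split $K$ into a Lipschitz kernel and a kernel of small $L^1$ norm. Since particles have bounded speed, this shows that $v$ is uniformly continuous in $(t,x)$. Hence $D(t)=\int|v_t(X_t)|^2d\mu_0$ is uniformly continuous. It is integrable, so $D(t)\to0$.

Take any $t_n\to\infty$ and $x_n\in\mathbb R^d$. Along a subsequence, $\mu_{t_n}(x_n+\cdot)$ and $\nu(x_n+\cdot)$ converge weakly-$*$ to some $\mu_\infty$ and $\nu_\infty$. The translated velocities converge locally uniformly to $v_\infty=K*(\mu_\infty-\nu_\infty)$. Thus $v_\infty=0$ almost everywhere on $\{\mu_\infty>0\}$.

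Since $v_\infty\in H^1_{\rm loc}$, its divergence $\mu_\infty-\nu_\infty$ vanishes almost everywhere on $\{v_\infty=0\}$. It follows that
$$\mu_\infty\le\nu_\infty.\tag{13}$$

Fix $R$ with $\operatorname{supp}\nu\subset B_{R/2}$. Write
$$\rho_t=\mu_t\mathbf 1_{\{|x|>R\}},\qquad m(t)=\int\rho_t,\qquad b_t=K*(\mu_t\mathbf 1_{B_R}-\nu),$$
so that $v_t=b_t+K*\rho_t$. By (13), $\sup_x\rho_t(B_1(x))\to0$. Since $\rho_t$ is bounded in $L^1\cap L^\infty$, this implies
$$\|K*\rho_t\|_\infty\to0.\tag{14}$$

The functions $y\mapsto|x|^{d-2}x\cdot K(x-y)$, for $|x|\ge R$, form a precompact subset of $L^1(B_R)$. On $B_{R/2}$ they are bounded below by a constant $c>0$. By (13), every weak-$*$ limit of $\nu-\mu_{t_n}\mathbf 1_{B_R}$ is nonnegative, is supported in $B_{R/2}$, and has mass $\lim m(t_n)$. Consequently, as $t\to\infty$,
$$\sup_{|x|\ge R}|x|^{d-2}x\cdot b_t(x)\le-c\,m(t)+o(1).\tag{15}$$
Taylor expansion also gives, uniformly in $t$,
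$$b_t(x)=-m(t)K(x)+O(|x|^{-d})\qquad(|x|\ge2R).\tag{16}$$

**Step 2: the scale of escaping mass.** We claim that $m(t)\to0$. Suppose instead that $\limsup m(t)>\varepsilon>0$.

By (14) and (15), there is $T\ge1$ such that $v_t$ points strictly inward on $\partial B_R$ whenever $t\ge T$ and $m(t)\ge\varepsilon$. The continuous function $m$ is therefore nonincreasing on every interval in $[T,\infty)$ on which it is at least $\varepsilon$. In particular, it cannot climb from $\varepsilon$ to a larger value.

It follows that $m(t)>\varepsilon$ for all $t\ge T$. So no trajectory leaves $\overline B_R$ after time $T$, and $m(t)$ decreases to some $m_*>0$.

A particle outside $\overline B_R$ at time $t$ has been outside throughout $[T,t]$. There its density solves $\frac d{dt}\mu=-\mu^2$. Hence
$$\rho_t\le\frac1{t-T}\le\frac2t\qquad(t\ge2T).\tag{17}$$
By (12), (15) and (17), for large $t$ and $|x|\ge R$,
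$$\frac{x}{|x|}\cdot v_t(x)\le-c'|x|^{1-d}+Ct^{1/d-1}.$$
For a small $a_1>0$, the right side is at most $-\frac{c'}2|x|^{1-d}$ on $\{R\le|x|\le a_1t^{1/d}\}$. A particle in this region keeps moving inward and reaches $\overline B_R$ in finite time.

Call a particle *escaping* if it stays outside $\overline B_R$ for all $t\ge T$. These particles have total mass $m_*$. For large $t$ they satisfy $|X_t|\ge a_1t^{1/d}$, so their speed is $O(t^{1/d-1})$ by (12), (16) and (17). Thus, for some $a_2$ and all large $t$, every escaping particle satisfies
$$a_1t^{1/d}\le|X_t|\le|X_0|+a_2t^{1/d}.$$

**Step 3: a stationary profile.** Fix a small $\eta>0$. Choose a bounded set of initial positions of escaping particles with mass at least $m_*-\eta$, and let $\tilde\rho_t$ be the density of these particles. Put
$$s=\log t,\qquad\sigma_s(y)=t\,\tilde\rho_t(t^{1/d}y).$$
For large $s$, we have $0\le\sigma_s\le2$, and $\sigma_s$ is supported in the annulus $Z=\{a_1\le|y|\le a_2+1\}$. This annulus does not depend on $\eta$.

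The remainder $\rho_t-\tilde\rho_t$ has mass at most $\eta+o(1)$ and density at most $2/t$. By (12) and (16), $\sigma_s$ is transported by the velocity $V[\sigma_s]+e_s$, where
$$V[\sigma](y)=K*\sigma(y)-m_*K(y)-\frac yd,$$
and $|e_s|\le C\eta^{1/d}$ on $Z$ for large $s$. The functional
$$\mathcal F(\sigma)=\int\Big(\tfrac12\Gamma*\sigma-m_*\Gamma+\frac{|y|^2}{2d}\Big)\sigma$$
is bounded along this curve, and
$$\frac d{ds}\mathcal F(\sigma_s)=-\int V[\sigma_s]\cdot\big(V[\sigma_s]+e_s\big)\sigma_s\le-\tfrac12\int|V[\sigma_s]|^2\sigma_s+C\eta^{2/d}.$$
Hence $\int|V[\sigma_s]|^2\sigma_s\le4C\eta^{2/d}$ for some large $s$.

Let $\eta\to0$ and take a weak-$*$ limit of these densities. The corresponding fields converge uniformly on $Z$. We obtain a bounded density $\sigma$ of mass $m_*$, supported in $Z$, with $V[\sigma]=0$ on $\operatorname{supp}\sigma$.

**Step 4: no such profile exists.** For an antisymmetric matrix $\Omega$, consider
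$$f(y)=\Omega y\cdot(K*\sigma)(y).$$
This function is continuous and tends to zero at infinity. It is harmonic off $\operatorname{supp}\sigma$, because $\Omega y\cdot\nabla$ commutes with $\Delta$. It vanishes on $\operatorname{supp}\sigma$, where $K*\sigma=m_*K+y/d$ is parallel to $y$. By the maximum principle, $f\equiv0$.

Therefore $\Gamma*\sigma$ is radial, and Gauss's theorem gives $K*\sigma(y)=\sigma(B_{|y|})K(y)$. Since $\sigma$ has mass $m_*$,
$$y\cdot V[\sigma](y)\le-|y|^2/d<0\qquad(y\ne0).$$
This contradicts Step 3. Hence $m(t)\to0$.

**Conclusion.** By (13), every weak-$*$ limit of $\mu_t\mathbf 1_{B_R}$ is at most $\nu$. It has mass $1$, so it equals $\nu$. Thus $\mu_t\to\nu$ narrowly.

The functions $\Gamma(x-\cdot)$, $x\in\mathbb R^d$, form a precompact subset of $L^1(B_R)$, and $\|\Gamma*\rho_t\|_\infty\le Cm(t)^{2/d}$. It follows that $\Gamma*(\mu_t-\nu)\to0$ uniformly, and so $E_\nu(\mu_t)\to0$. ∎
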